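\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\Hp{\mathbb{H}}
\newcommand\EE{\mathbb{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cN{\mathcal{N}}
\newcommand\loc{\mathrm{loc}}
\newcommand\e{\varepsilon}
\newcommand\uno{\mathbf{1}}
\newcommand\lsim{\lesssim}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Laminar ground states in an inclined field]{Periodic laminar ground states of
type-I superconductors in an inclined magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-dimensional Ginzburg-Landau energy of a type-I superconducting plate
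in an applied field which is almost parallel to the plate and close to the critical
field. In an asymptotic regime in which the Ginzburg-Landau parameter is small, we prove
without any ansatz that minimizers consist of straight, equally spaced laminae aligned
with the field. We compute their energy, their period and their volume fraction. We also
find the critical value of the normal component of the field, above which the normal
state is the only minimizer. The results are uniform in the lateral size of the plate.
\end{abstract}
\maketitle

\section{Introduction}
A large plate of a type-I superconductor cannot expel a magnetic field which has a
component normal to its faces. It splits instead into superconducting domains, where the
field vanishes, and normal domains, which carry the flux. This is the intermediate state.
In 1937 Landau described it as a periodic array of parallel laminae \cite{Landau}. The
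patterns seen in a perpendicular field are much less regular, but in 1957 Sharvin found
that a strongly inclined field does produce straight and equally spaced laminae, parallel
to the in-plane component of the field \cite{Sharvin}. Measuring their period has since
been a standard way of determining the energy of the walls between the two phases
\cite{Tinkham}.

The theories of this pattern start from an assumed geometry. Sharvin adapted Landau's
laminar computation. Clem, Prozorov and Wijngaarden \cite{CPW} compared laminae with two
kinds of triangular arrays of tubes, for all directions of the field. Kozhevnikov,
Wijngaarden, de Wit and Van Haesendonck \cite{KWWV} obtained formulas for the period and
for the critical field from a laminar ansatz and an approximation of the stray field.
These works leave open whether a periodic laminar state minimizes the energy among all
configurations.

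The rigorous literature concerns perpendicular fields. Scaling laws for the minimal energy
were proven for a sharp-interface model in \cite{CKO,CCKO} and for the Ginzburg-Landau
functional in \cite{COS}. For weak fields a branched transport problem was derived in
\cite{CGOS}, and models of this kind are studied in \cite{DGR,Half}. None of these results
establishes periodicity. Periodic stripes are known to be optimal in several models where a
phase indicator interacts with itself through a given kernel, see \cite{GS,GR,DR} and, for
recent work on Ohta-Kawasaki energies, \cite{Reggiani,Calib}. The energy of a superconductor
does not have this form. The flux is free to redistribute within the normal phase, so that
the interaction is a capacity and depends nonlinearly on the pattern.

We show here that the laminar state is the ground state when the field is sufficiently
inclined. Let $Q_L:=(0,L)^2$ and $\Omega:=Q_L\times(-T/2,T/2)$. We measure magnetic fields
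in units of the thermodynamic critical field, and lengths in units of $\sqrt2$ times the
coherence length. The Ginzburg-Landau energy, relative to the normal state, is then
\begin{equation}\label{eqG}
 G[u,A]:=\int_\Omega\left[|\nabla_Au|^2+(1-\rho)^2-1\right]dX
 +\int_{Q_L\times\R}|B-b|^2dX\,.
\end{equation}
Here $u$ is the complex order parameter, $\rho:=|u|^2$, $B:=\nabla\times A$ and
$\nabla_A:=\nabla-iA/\lambda$. The penetration length is $\lambda=\kappa/\sqrt2$, where
$\kappa$ is the Ginzburg-Landau parameter. For small $\kappa$ a wall costs $\sigma:=4/3$
per unit area. The applied field is
\begin{equation*}
 b=(b_1,0,b_3)\,,\qquad 0<b_1<1\,,\qquad b_3>0\,,\qquad\text{and we set }s^2:=1-b_1^2\,.
\end{equation*}
We call $(u,A)\in H^1_\loc$ admissible if $G[u,A]$ is finite, $|u|\le1$, and the translates
of $(u,A)$ by $Le_1$ and $Le_2$ are gauge-equivalent to $(u,A)$. The bound on $|u|$ is
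harmless, since truncating $|u|$ at $1$ lowers the energy. As usual in this setting, the
total flux is taken to be quantized, $b_3L^2\in2\pi\lambda\Z$.

We consider sequences of parameters, indexed by $j$, such that
\begin{equation}\label{eqregime}
 \kappa\ll s^2T\ll1\ll T\,,\qquad s^2L\to\infty\,,\qquad
 h_j:=\frac{b_3}{s^2}\left(\frac\sigma T\right)^{1/2}\to h\in(0,\infty)\,,
\end{equation}
where $a\ll a'$ means $a/a'\to0$. The natural unit for the width of the domains will be
$\delta:=\sigma/s^2$. The condition $\kappa\ll s^2T$ makes the screening layers on the faces
of the plate negligible, and $s^2T\ll1$ means that $T\ll\delta$. There is no upper
restriction on $L$.

In units of $\delta$, laminae of period $p$ and superconducting fraction $\theta$ are
described by the set $S_{p,\theta}:=(-p\theta/2,p\theta/2)+p\Z$. We define
\begin{equation}\label{eqg}
 \ell(\theta):=-\log\cos\frac{\pi\theta}2\,,\qquad
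 g(h):=\inf_{p>0,\ 0\le\theta<1}\left[\frac2p-\theta+\frac2\pi h^2p\,\ell(\theta)\right],
 \qquad h_c:=\frac1{\sqrt{2\pi}}\,.
\end{equation}
For $h\ge h_c$ one has $g(h)=0$. For $h<h_c$ the infimum is negative and is attained at a
single point $(p_h,\theta_h)$, which is determined by
\begin{equation}\label{eqopt}
 \ell(\theta_h)^{1/2}=\sqrt\pi\,h\tan\frac{\pi\theta_h}2\,,\qquad
 p_h=\frac1h\left(\frac\pi{\ell(\theta_h)}\right)^{1/2},
\end{equation}
see Lemma \ref{lemg}. We write $S_h:=S_{p_h,\theta_h}$. Our main result is the following.

\begin{theorem}\label{theomain}
Assume \eqref{eqregime}.
\begin{enumerate}
\item One has $\inf G/(s^2TL^2)\to g(h)$.
\item Let $h<h_c$, and let $(u,A)$ be admissible with $G[u,A]\le\inf G+o(s^2TL^2)$. Then
for every $R>0$, with $\Omega_R:=(0,R\delta\sqrt T)\times(0,R\delta)\times(-T/2,T/2)$,
\begin{equation}\label{eqpattern}
 \frac1{L^2}\int_{Q_L\times\{0\}}\ \min_{y_0\in\R}\ \frac1{|\Omega_R|}\int_{Y+\Omega_R}
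 \left|\rho(X)-\uno_{S_h}\Big(\frac{X_2}\delta-y_0\Big)\right|dX\,dY\to0\,.
\end{equation}
\item Let $h>h_c$. Then for large $j$ the only minimizer is the normal state $u=0$, $B=b$.
\end{enumerate}
\end{theorem}
The three assertions follow from Theorems \ref{theolower}, \ref{theonormal} and
\ref{theoupper} below.

By (ii), outside a vanishing fraction of the plate a minimizer is close to a periodic array
of laminae. These cross the whole thickness and are straight over distances much larger than
their period. In the original variables, the period and the critical value of $b_3$ are to
leading order
\begin{equation*}
 \frac1{b_3}\left(\frac{\pi\sigma T}{\ell(\theta_h)}\right)^{1/2}\qquad\text{and}\qquad
 (1-b_1^2)\left(\frac T{2\pi\sigma}\right)^{1/2}.
\end{equation*}
In the same regime the approximate formulas of \cite{KWWV} have this form, with
$\pi\theta^2$ in place of $\ell(\theta)$ and with $1/4$ in place of $h_c\simeq0.399$. To our
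knowledge, Theorem \ref{theomain} is the first ansatz-free derivation of a periodic
intermediate state. It does not cover plates with $s^2T\gsim 1$, in which the walls are
expected to bend and eventually to branch.

The main difficulty is that the Meissner condition $\rho B\approx0$ does not obviously survive
the limit. Small normal channels through a superconducting domain have negligible volume.
Their capacity can however be of the same order as the cost of their walls, so that they could
carry a finite part of the flux. We show that the in-plane field forces such channels to be very
elongated, and that their capacity is then smaller by a logarithmic factor. The limit is a
problem for stationary random unions of intervals, which we solve exactly.

Several tools come from earlier work. The use of Bogomol'nyi's identity to obtain a weak Meissner
effect is due to Conti, Otto and Serfaty \cite{COS}, and the recovery of the sharp wall energy
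follows \cite{CGOS}. The idea of testing $\operatorname{div}B=0$ with a function built on a
neighbourhood of the normal phase is taken from \cite{CCKO,COS}. We handle large $L$ by averaging
over translations, as in \cite{AM,SS}. Finally, Proposition \ref{propstat} is a stationary version
of Haliste's theorem that, among unions of $n$ arcs of a circle with given total length, equal and
equally spaced arcs have the largest capacity \cite{Haliste}. We need the case of equality in
infinite volume, and give a self-contained proof.

\medskip
In Section \ref{secprelim} we separate the energy of the in-plane field and pass to rescaled
sharp-interface variables. Section \ref{seclower} contains the lower bound, first for the
one-dimensional problem and then for $G$. The matching construction is given in Section
\ref{secupper}.

\section{Preliminaries}\label{secprelim}
\subsection{Notation and parameters}
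We assume \eqref{eqregime} throughout and mostly omit the index $j$. In this section, quantities
denoted by $o(1)$ depend only on the parameters and not on $(u,A)$. We write $a\lsim a'$ if
$a\le Ca'$ with a universal constant $C$. We set
\begin{equation*}
 t:=\frac T\delta\to0\,,\qquad \mu:=b_1\Big(\frac T\sigma\Big)^{1/2}\to\infty\,,\qquad
 \omega:=s^2\Big(\frac T\sigma\Big)^{1/2},
\end{equation*}
so that $h_j=b_3/\omega$, $\omega^2=s^2t$ and $\omega=b_1t/\mu$. We fix a sequence $\eta\to0$,
$\eta<1/4$, which converges so slowly that
\begin{equation}\label{eqeta}
 \frac\lambda{\eta^3s^2T}\to0\qquad\text{and}\qquad\nu:=\frac1{\eta\mu}\to0\,.
\end{equation}
In particular $\lambda/\eta^3\to0$ and $s^2/\eta^2\le t\nu^2\to0$. Given an admissible pair, we
define in the plate
\begin{equation*}
 K:=|\nabla_Au|^2\,,\qquad\gamma:=\min\{\rho/\eta,1\}\,,\qquad V:=(1-\rho)^2-(1-\gamma)^2\ge0\,.
\end{equation*}
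We extend these functions by zero and set $W:=B-b+b_1\gamma e_1$. We shall use the diamagnetic
inequality $|\nabla\rho^{1/2}|^2\le K$.

\subsection{The Meissner effect in weak form}
The following is a variant of the estimates in \cite[Section 3.2]{COS}.
\begin{lemma}\label{lemmeissner}
Let $k\in\{1,3\}$ and let $\Phi$ be Lipschitz. If $k=1$, assume that $\Phi$ vanishes on both faces
of the plate. Then
\begin{equation*}
 \left|\int\gamma B_k\Phi\,dX\right|\le\frac{3\lambda}\eta\int K|\Phi|\,dX
 +\frac\lambda{\eta^{1/2}}\int(\gamma K)^{1/2}|\nabla\Phi|\,dX\,.
\end{equation*}
Here either $\Phi$ has compact support and we integrate over the infinite plate, or $\Phi$ is
periodic and we integrate over $\Omega$.
\end{lemma}
\begin{proof}
The current $J_A:=\im(\bar u\nabla_Au)$ obeys $|J_A|\le(\rho K)^{1/2}$ and Bogomol'nyi's identity
\begin{equation*}
 \nabla\times J_A+\frac{\rho B}\lambda=\im\left(\overline{\nabla_Au}\times\nabla_Au\right).
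\end{equation*}
The right-hand side has modulus at most $K$. We test with $r\Phi e_k$, where
$r:=1/\max\{\rho,\eta\}$. No boundary term arises, since this field has no tangential component on
the faces. It remains to observe that $\rho r=\gamma$, $r\le1/\eta$,
$|J_A|\,|\nabla r|\le2K/\eta$ and $|J_A|\,r\le(\gamma K/\eta)^{1/2}$.
\end{proof}

\subsection{Separating the energy of the in-plane field}
We shall work with the nonnegative quantity
\begin{equation*}
 E:=\int_\Omega(K+V)\,dX+\int_{Q_L\times\R}|W|^2dX\,.
\end{equation*}
\begin{lemma}\label{lemsplit}
For every admissible pair there is a periodic $\chi\in BV(\Omega;\{0,1\})$ such that
\begin{gather}
 0\le\gamma-\chi\le V/\eta^2\,,\qquad|\rho-\chi|^2\le V/\eta^2\,,\label{eqclose}\\
 \sigma\int_\Omega|D\chi|\le(1+o(1))\int_\Omega(K+V)\,dX\,,\label{eqMM}\\
 G[u,A]\ge(1-o(1))E-(1+o(1))s^2\int_\Omega\chi\,dX\,.\label{eqsplit}
\end{gather}
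\end{lemma}
\begin{proof}
On $\{\rho>\eta\}$ we have $K+V\ge2(1-\rho)|\nabla\rho^{1/2}|$. Since
$\int_0^12(1-a^2)da=\sigma$, the coarea formula gives a level $a$ with $\eta<a^2<1-\eta$ such that
$\chi:=\uno_{\{\rho>a^2\}}$ obeys \eqref{eqMM}. The perimeter is taken in the open plate, with the
lateral faces identified. Where $\chi=1$ we have $\gamma=1$ and $V=(1-\rho)^2$. Where
$\eta<\rho\le a^2$ we have $V\ge\eta^2$. Where $\rho\le\eta$ we have
$V=(\gamma-\rho)(2-\rho-\gamma)\ge\gamma/4$. Since $\rho\le\gamma$, this proves \eqref{eqclose}.

Expanding $|W|^2$ one finds
\begin{equation}\label{eqidentity}
 G[u,A]=E-s^2\int_\Omega\gamma(2-\gamma)\,dX-2b_1\int_\Omega\gamma B_1\,dX\,.
\end{equation}
To estimate the last term, let $\Sigma\subset\Omega$ be the two layers of depth $\lambda$ below the
faces, and let $\Phi:=\min\{1,(T/2-|X_3|)/\lambda\}$. Lemma \ref{lemmeissner} and the bound
$|B_1|\le|W|+1$ give
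\begin{align*}
 \left|\int_\Omega\gamma B_1dX\right|&\le\frac{3\lambda}\eta\int_\Omega K\,dX
 +\int_\Sigma\left[\Big(\frac{\gamma K}\eta\Big)^{1/2}+\gamma(|W|+1)\right]dX\\
 &\lsim\Big(\frac\lambda\eta+\eta\Big)E+\frac1{\eta^2}\int_\Sigma\gamma\,dX\,.
\end{align*}
The gradient of $\gamma$ vanishes outside $\{\rho<\eta\}$, and there
$|\nabla\gamma|\le2(\gamma K/\eta)^{1/2}\lsim\eta^{-1/2}(K+V)$. Integrating along vertical lines,
\begin{equation*}
 \int_\Sigma\gamma\,dX\le2\lambda\int_\Omega\left[\frac\gamma T+|\partial_3\gamma|\right]dX
 \lsim\frac\lambda T\int_\Omega\gamma\,dX+\frac\lambda{\eta^{1/2}}E\,.
\end{equation*}
By \eqref{eqeta} the last term in \eqref{eqidentity} is therefore bounded by
$o(1)E+o(1)s^2\int_\Omega\gamma\,dX$. Finally $\gamma\le\gamma(2-\gamma)\le\chi+2V/\eta^2$ and
$s^2/\eta^2\to0$, which gives \eqref{eqsplit}.
\end{proof}

\subsection{The rescaled sharp-interface variables}
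From now on we use the coordinates $(x,y,z)$ defined by
\begin{equation*}
 X=(\mu\delta x,\delta y,\delta z)\,,
\end{equation*}
in which the plate is $\R^2\times J$ with $J:=(-t/2,t/2)$. We extend $\chi$ by zero and write
$\bar\chi(x,y):=t^{-1}\int_J\chi\,dz$. We set $\nabla_*:=(\partial_y,\partial_z)$ and
$\nabla_\nu:=(\nu\partial_x,\partial_y,\partial_z)$, and we denote by $|D_*\chi|$ the variation of
$\chi$ in $(y,z)$ inside the open plate. We define
\begin{equation*}
 v:=\frac1\omega\big(\eta(B_1-b_1+b_1\chi),\,B_2,\,B_3-b_3\big)\,,\qquad w:=(v_2,v_3)\,,
\end{equation*}
and two periodic measures on $\R^3$,
\begin{equation*}
 e_0:=\frac1t|D_*\chi|+|w|^2dx\,dy\,dz\,,\qquad
 e:=e_0+\Big(v_1^2+\frac{K+V}{\omega^2}\Big)dx\,dy\,dz\,.
\end{equation*}
The first one will give the sharp lower bound, and the second one controls the errors. We call
$(\chi,v,e_0,e)$, or any horizontal translate of it, a \emph{rescaled configuration}. Brackets
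$\langle\cdot\rangle$ denote the total mass per unit area of the $(x,y)$-plane.

\begin{lemma}\label{lemrescaled}
With $\hat E:=E/(s^2TL^2)$ one has
\begin{equation}\label{eqresc}
 \langle e_0\rangle\le(1+o(1))\hat E\,,\qquad\langle e\rangle\lsim\hat E\,,\qquad
 \frac{G[u,A]}{s^2TL^2}\ge(1-o(1))\hat E-(1+o(1))\langle\bar\chi\rangle\,.
\end{equation}
Further, if $\Phi$ is Lipschitz with compact support in an open set $D\subset\R^3$, then
\begin{gather}
 \int v\cdot\nabla_\nu\Phi=\frac1t\int\chi\,\partial_x\Phi\,,\label{eqdiv}\\
 \left|\frac1t\int\chi\,(v_3+h_j)\Phi\right|\le o(1)\,(1+e(D))
 \big(\|\Phi\|_{L^\infty}+\|\nabla_\nu\Phi\|_{L^2}\big)\,.\label{eqweak}
\end{gather}
\end{lemma}
\begin{proof}
The estimates \eqref{eqresc} are those of Lemma \ref{lemsplit} in the new variables, together with
the bound $\omega^2v_1^2\le2|W|^2+2V$ which follows from \eqref{eqclose}. Equation \eqref{eqdiv} is
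$\operatorname{div}B=0$, since $b_1/(\omega\mu)=1/t$.

For \eqref{eqweak} we note that $v_3+h_j=B_3/\omega$, that $\int_D(K+V)\le\omega^2e(D)$, and that
$|\nabla_X\Phi|\le|\nabla_\nu\Phi|/\delta$. Since $\omega/t\le\eta\nu$ and $\delta t=T$, Lemma
\ref{lemmeissner} gives
\begin{equation*}
 \left|\frac1t\int\gamma\,(v_3+h_j)\Phi\right|\le3\lambda\nu\,e(D)\|\Phi\|_{L^\infty}
 +\frac\lambda{\eta^{1/2}T}\,e(D)^{1/2}\|\nabla_\nu\Phi\|_{L^2}\,.
\end{equation*}
By \eqref{eqclose} we have $\int_D(\gamma-\chi)^2\le\int_D(\gamma-\chi)\le t^2\nu^2e(D)$. Replacing
$\gamma$ by $\chi$ therefore changes the left-hand side by at most
$(\nu+h_jt\nu^2)e(D)\|\Phi\|_{L^\infty}$.
\end{proof}

\section{Lower bound}\label{seclower}
\subsection{The one-dimensional problem}
In the limit the superconducting phase becomes a union of intervals of the $y$-axis, which screens a
uniform vertical field of strength $h$. We treat this problem first.

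\begin{definition}\label{defscreen}
Let $I\subset\R$ be an open interval and $0<H\le\infty$. Let $S\subset I$ be a locally finite union
of open intervals with disjoint closures, and let $w\in L^2_\loc(I\times(-H,H);\R^2)$. We say that
$(S,w)$ is a screening pair on $I\times(-H,H)$ if
\begin{equation}\label{eqscreen}
 \int_{\{z>0\}}w\cdot\nabla\psi\,dy\,dz=h\int_I\psi(y,0)\,dy=-\int_{\{z<0\}}w\cdot\nabla\psi\,dy\,dz
\end{equation}
for every Lipschitz $\psi$ with compact support in $I\times(-H,H)$ which vanishes in a neighbourhood
of $(I\setminus S)\times\{0\}$.
\end{definition}
Thus $w$ is divergence-free in both half-planes, and its normal component equals $-h$ on both sides of
$S$. We identify $(y,z)$ with $\xi=y+iz$, and denote the upper half-plane by $\Hp$.

\subsubsection{Optimal period and volume fraction}
\begin{lemma}\label{lemg}
If $h\ge h_c$, then $g(h)=0$. If $0<h<h_c$, then $g(h)<0$, and the infimum in \eqref{eqg} is attained
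at exactly one point, which is characterized by \eqref{eqopt}.
\end{lemma}
\begin{proof}
For $\theta>0$ the only optimal $p$ is $h^{-1}(\pi/\ell(\theta))^{1/2}$. This leaves the function
$4h(\ell(\theta)/\pi)^{1/2}-\theta$, which vanishes at $0$ with slope $h/h_c-1$ and diverges at $1$.
It is strictly convex, because $2\ell\ell''>(\ell')^2$ is equivalent to $-\log(1-a)>a$ for
$a=\sin^2(\pi\theta/2)$. Setting its derivative equal to zero gives \eqref{eqopt}.
\end{proof}

\subsubsection{Construction of test functions}
For $\theta\in(0,1)$ let $a:=e^{i\pi\theta}$ and $c:=e^{i\pi\theta/2}$. With the square root taken in
the first quadrant, we define for $q\in\overline\Hp$
\begin{equation}\label{eqU}
 U(q):=2\log\left|\frac{\sqrt q+c}{\sqrt q+\bar c}\right|\,.
\end{equation}
\begin{lemma}\label{lemU}
The function $U$ is bounded, nonnegative and harmonic in $\Hp$. It is continuous on
$\overline\Hp\cup\{\infty\}$, vanishes on $[0,\infty]$, and $U(a)=2\ell(\theta)$. On the negative axis
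\begin{equation}\label{eqUnormal}
 -\frac{\partial U}{\partial\im q}=\frac{2\im a}{|q-a|^2}\,,\qquad\text{and}\qquad
 \int_{-\infty}^0U(q)\frac{2\im a}{|q-a|^2}\,dq=4\pi\ell(\theta)\,.
\end{equation}
\end{lemma}
\begin{proof}
The first assertions follow from $|\sqrt q+c|^2-|\sqrt q+\bar c|^2=4\im\sqrt q\,\im c$. Let
$\alpha:=\pi\theta/2$. The function $U$ is the real part of a holomorphic function with derivative
$-2i\sin\alpha/[\sqrt q\,(q+2\sqrt q\cos\alpha+1)]$. At $q=-r^2$ this gives
\begin{equation*}
 -\frac{\partial U}{\partial\im q}=\frac{4\sin\alpha\cos\alpha}{(1-r^2)^2+4r^2\cos^2\alpha}
 =\frac{2\im a}{|q-a|^2}\,.
\end{equation*}
By Poisson's formula the integral in \eqref{eqUnormal} equals $2\pi U(a)$.
\end{proof}

Let $S\subset\R$ be a locally finite union of bounded open intervals with disjoint closures. Assume that
$F$ is holomorphic in $\Hp$ and that $\im F$ is $\pi$ times the Poisson extension of $\uno_S$. Then
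$\cF:=e^F$ maps $\Hp$ into itself. Near a component $(\alpha,\beta)$ of $S$, the function $F$ differs from
$\log\frac{\xi-\beta}{\xi-\alpha}$ by a function which extends by Schwarz reflection, and away from
$\bar S$ the function $F$ itself extends. Hence $\cF$ is meromorphic across $\R$, positive on
$\R\setminus\bar S$, and maps each component of $S$ increasingly onto $(-\infty,0)$. We set
\begin{equation}\label{eqphi}
 \phi:=U\circ\cF\,,\qquad e^{i\vartheta}:=\frac{\cF-a}{\cF-\bar a}\quad\text{on }\R\,.
\end{equation}
The phase $\vartheta$ is real-analytic on all of $\R$, with $\vartheta'=2\cF'\im a/|\cF-a|^2$. The function
$\phi$ is bounded, nonnegative, harmonic, continuous on $\overline\Hp$, and zero on $\R\setminus S$. It is
smooth up to the boundary except at the points of $\partial S$, where its gradient grows at most like the
inverse square root of the distance. By \eqref{eqUnormal}, for each component $(\alpha,\beta)$ of $S$,
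\begin{equation}\label{eqphiprop}
 -\partial_z\phi=\vartheta'\quad\text{on }(\alpha,\beta)\,,\qquad
 \int_\alpha^\beta\phi\,\vartheta'\,dy=4\pi\ell(\theta)\,.
\end{equation}
The point is that the last integral is the same for all components, whatever their lengths.

\subsubsection{Optimality of equal spacing}
\begin{proposition}\label{propstat}
Let $(S,w)$ be a random screening pair on $\R^2$, stationary and ergodic under translations in $y$.
Assume that
\begin{equation*}
 n:=\tfrac12\EE\,\#(\partial S\cap(0,1))\qquad\text{and}\qquad
 \mathcal I:=\EE\int_{(0,1)\times\R}|w|^2
\end{equation*}
are finite, and let $\theta:=\EE|S\cap(0,1)|$. Then either $S=\emptyset$ almost surely, or $n>0$,
$0<\theta<1$ and
\begin{equation}\label{eqstat}
 \mathcal I\ge\frac{2h^2}{\pi n}\,\ell(\theta)\,.
\end{equation}
If equality holds in \eqref{eqstat}, then $S$ is almost surely a translate of $S_{1/n,\theta}$.
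\end{proposition}
\begin{proof}
We write $\Pi:=(0,1)\times(0,\infty)$ and $\zeta_R:=\zeta_1(y/R)\zeta_2(z/R)$. Here $\zeta_1,\zeta_2\ge0$
are smooth with compact support, $\int\zeta_1=1$, and $\zeta_2$ equals $1$ near $0$ and is nonincreasing on
$[0,\infty)$. By stationarity and the Cauchy-Schwarz inequality,
\begin{equation}\label{eqcutoff}
 \EE\int|w|\,|\nabla\zeta_R|=O(R^{1/2})\,.
\end{equation}
If $n=0$, then $S=\emptyset$ or $S=\R$. In the second case $\psi=\zeta_R$ in \eqref{eqscreen} contradicts
\eqref{eqcutoff}. We can therefore assume $n>0$. Then $0<\theta<1$ and all components of $S$ are bounded.

\emph{Step 1. A stationary choice of $F$.} Let $f:=\uno_S-\theta$ and let $m$ be its spectral measure. By
ergodicity $m(\{0\})=0$. For $M>0$ and $\xi\in\Hp$ we define
\begin{equation*}
 F_M(\xi):=\int_\R f(y)\left[\frac1{y-\xi}-\frac1{y-\xi-iM}\right]dy\,.
\end{equation*}
This is a stationary random holomorphic function. It is obtained from $f$ by the Fourier multiplier
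$2\pi i\uno_{\{k>0\}}e^{ik\xi}(1-e^{-kM})$, hence it converges in mean square as $M\to\infty$, uniformly in
$\xi$. Let $F$ be the limit plus $i\pi\theta$. Then $F$ is holomorphic and jointly stationary with $(S,w)$.
Since $m(\{0\})=0$, the Poisson extension of $f$ at height $M$ tends to zero in mean square, so that $\im F$
is $\pi$ times the Poisson extension of $\uno_S$. Moreover
\begin{equation}\label{eqFinfty}
 \EE|F(iz)-i\pi\theta|^2=4\pi^2\int_{\{k>0\}}e^{-2kz}dm(k)\to0\qquad\text{as }z\to\infty\,.
\end{equation}
We define $\phi$ and $\vartheta$ by \eqref{eqphi}.

\emph{Step 2. Mean and energy of $\phi$.} By Poisson's formula and stationarity, $\EE\phi(y,z)$ does not
depend on $(y,z)$. Letting $z\to\infty$ and using \eqref{eqFinfty}, we get $\EE\phi=U(a)=2\ell(\theta)$.
Green's formula and \eqref{eqphiprop} give
\begin{equation*}
 \int_\Hp|\nabla\phi|^2\zeta_R=\int_S\phi\,\vartheta'\zeta_1(y/R)\,dy+\frac12\int_\Hp\phi^2\Delta\zeta_R\,.
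\end{equation*}
The last term is bounded uniformly in $R$. The stationary measure $\uno_S\phi\,\vartheta'dy$ gives mass
$4\pi\ell(\theta)$ to each component of $S$, hence its intensity is $4\pi n\ell(\theta)$. Taking expectations,
dividing by $R$ and letting $R\to\infty$, we obtain
\begin{equation*}
 \EE\int_\Pi|\nabla\phi|^2=4\pi n\ell(\theta)\,.
\end{equation*}

\emph{Step 3. Duality.} For $\tau>0$ the function $(\phi-\tau)_+\zeta_R$, extended evenly in $z$, is allowed in
\eqref{eqscreen}. We let $\tau\to0$, take expectations, divide by $R$ and use \eqref{eqcutoff}. This gives
$\EE\int_\Pi w\cdot\nabla\phi=2h\ell(\theta)$. With $k:=h/(2\pi n)$ we conclude that
\begin{equation*}
 \EE\int_\Pi|w|^2=\EE\int_\Pi|w-k\nabla\phi|^2+4kh\ell(\theta)-4\pi k^2n\ell(\theta)
 =\EE\int_\Pi|w-k\nabla\phi|^2+\frac{h^2}{\pi n}\ell(\theta)\,.
\end{equation*}
The lower half-plane is treated in the same way, and \eqref{eqstat} follows.

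In case of equality $w=k\nabla\phi$ in $\Hp$ almost surely. Comparing \eqref{eqscreen} with \eqref{eqphiprop}
gives $\vartheta'=2\pi n$ on $S$, and by analyticity on all of $\R$. Hence $\cF$ and $S=\{\cF<0\}$ have period
$1/n$. By the definitions of $n$ and $\theta$, each period contains exactly one component, of length $\theta/n$.
\end{proof}

\subsubsection{Fields above the critical value}
For Theorem \ref{theomain}(iii) we need a local estimate without additive errors.
\begin{lemma}\label{lemisolated}
Let $h>h_c$. There are $c_1,R_0>0$ such that for all $R>2R_0$ every screening pair on $(0,R)\times(-R,R)$ obeys
\begin{equation*}
 \#(\partial S\cap(0,R))+\int|w|^2\ge(1+c_1)\,|S\cap(R_0,R-R_0)|\,.
\end{equation*}
\end{lemma}
\begin{proof}
The function $\psi_0:=\im(\sqrt{\xi^2-1/4}-\xi)$ is harmonic in $\Hp$ and tends to zero at infinity. Its trace is
$(1/4-y^2)_+^{1/2}$, and $-\partial_z\psi_0=1$ on $(-1/2,1/2)$. Therefore
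$\int_\R\psi_0=\int_\Hp|\nabla\psi_0|^2=\pi/8$. Since $\pi h^2/4>1/8$, we can fix $\tau>0$ such that
$\psi_1:=(\psi_0-\tau)_+$ satisfies
\begin{equation*}
 k:=2h^2\left(2\int_\R\psi_1\,dy-\int_\Hp|\nabla\psi_1|^2\right)>\frac18\,.
\end{equation*}
Let $\psi_1$ be supported in $\{|\xi|\le r_1\}$, and set $R_0:=9+16r_1$ and $1+c_1:=\sqrt{8k}$.

Consider the components of $S\cap(R_0-8,R-R_0+8)$ which meet $(R_0,R-R_0)$. Those shorter than $8$ are components
of $S$. We cut the others into pieces with lengths in $[8,16]$. Let $y_i$ be the centers and $d_i$ the lengths of all
the resulting intervals, and let $\psi:=\max_ihd_i\psi_1((\xi-y_i)/d_i)$, extended evenly in $z$. The functions in
this maximum have disjoint traces, and $|\nabla\psi|^2$ is at most the sum of their squared gradients. Using
$|w|^2\ge\pm2w\cdot\nabla\psi-|\nabla\psi|^2$ and \eqref{eqscreen}, we get $\int|w|^2\ge k\sum_id_i^2$. To conclude
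we use $2+kd_i^2\ge\sqrt{8k}\,d_i$ for the short intervals, and $kd_i^2\ge\sqrt{8k}\,d_i$ for those with $d_i\ge8$.
\end{proof}

\subsection{Lower bound for the Ginzburg-Landau functional}
We now show that rescaled configurations converge to screening pairs. The energy $e$ does not control the variation
of $\chi$ in $x$. Its place is taken by \eqref{eqdiv}, which can be read as a continuity equation with $x$ in the role
of time.

\subsubsection{Interior term}
The first lemma replaces the relative isoperimetric inequality.
\begin{lemma}\label{leminterior}
For every $\e>0$ there is $m_0>0$ with the following property. Assume $\nu\le m_0$, and let $Q=I_1\times I_2$ be a
square of side $r\ge t$. If $f\in\{\chi,1-\chi\}$ has mean $m\le m_0$ over $Q\times J$, then
\begin{equation*}
 mr\le\e\,e(Q\times(-r,r))\,.
\end{equation*}
\end{lemma}
\begin{proof}
We write $e_Q:=e(Q\times(-r,r))$ and fix $\tau\in(0,1/8)$, assuming $m_0\le\tau$. Let $m(x)$ be the mean of
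$f(x,\cdot)$ over $I_2\times J$. Let $\zeta_1(y)$ be a cutoff in $I_2$ which equals $1$ outside a set of length
$\tau r$, with $|\zeta_1'|\lsim1/(\tau r)$. Let $\zeta_2(z)$ be a cutoff in $(-r,r)$ which equals $1$ on $J$, with
$|\zeta_2'|\lsim1/r$. Then
\begin{equation*}
 M(x):=\frac1{rt}\int_{I_2\times J}f\zeta_1\,dy\,dz\qquad\text{obeys}\qquad m(x)-\tau\le M(x)\le m(x)\,.
\end{equation*}
Testing \eqref{eqdiv} with $\zeta_1\zeta_2/r$ times a function of $x$, we obtain
\begin{equation*}
 (M-\nu g_1)'=g_0\,,\qquad\text{with}\qquad\int_{I_1}g_1^2\lsim e_Q\,,\qquad
 \int_{I_1}g_0^2\lsim\frac{e_Q}{\tau^2r^2}\,.
\end{equation*}
The oscillation of $M-\nu g_1$ is thus at most $C\tau^{-1}(e_Q/r)^{1/2}$, and the modulus of its mean is at most
$m+C(e_Q/r)^{1/2}$.

Assume first that $e_Q\le c\tau^4r$, with a small universal constant $c$. Then $|M-\nu g_1|\le2\tau$ on $I_1$. Hence
$m(x)\le4\tau\le1/2$ outside the set $\{\nu|g_1|>\tau\}$, whose measure is at most $C\nu^2\tau^{-2}e_Q$. We rescale
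$I_2\times J$ to the unit square and use $r\ge t$. The relative isoperimetric inequality then gives, for such $x$,
\begin{equation*}
 m(x)\le2\tau^{1/2}m(x)^{1/2}\lsim\tau^{1/2}\,\frac1t|D_*\chi(x,\cdot)|(I_2\times J)\,.
\end{equation*}
Integrating in $x$ we get $mr\lsim(\tau^{1/2}+\nu^2\tau^{-2})e_Q$. If instead $e_Q>c\tau^4r$, then
$mr\lsim m\tau^{-4}e_Q$. It suffices to choose first $\tau$ and then $m_0$.
\end{proof}

\subsubsection{Transport term}
Next we prove that the limiting domains are straight. A wall which moves as $x$ varies would act as a point source for
$w$ in the $(y,z)$-plane, and this requires infinite energy.
\begin{lemma}\label{lemtransport}
Let $D=I_1\times I_2\times(-H,H)$ be a bounded open box, and consider rescaled configurations with
$\sup_je_j(D)<\infty$. Along a subsequence, $w_j\rightharpoonup w$ in $L^2(D)$ and $\bar\chi_j\to\uno_S(y)$ in
$L^1(I_1\times I_2)$, where $S\subset I_2$ is a finite union of open intervals with disjoint closures. If $\bar w$ is the
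mean of $w$ over $x\in I_1$, then
\begin{equation}\label{eqlsc}
 \liminf_{j\to\infty}e_{0,j}(D)\ge|I_1|\left(\#(\partial S\cap I_2)+\int|\bar w|^2dy\,dz\right).
\end{equation}
\end{lemma}
\begin{proof}
The measures $|D_y\bar\chi_j|$ are bounded on $I_1\times I_2$. For $\zeta\in C^1_c(I_2)$, equation \eqref{eqdiv} shows as
above that $x\mapsto\int\bar\chi_j\zeta\,dy$ is the sum of a bounded sequence in $H^1(I_1)$ and of a sequence tending to
zero in $L^2(I_1)$. Mollifying in $y$, we deduce that a subsequence of $\bar\chi_j$ converges in $L^1$ to some $\chi_\infty$
with $|D_y\chi_\infty|$ finite. The limit takes values in $\{0,1\}$, because
\begin{equation*}
 2\int_{I_1\times I_2}\bar\chi_j(1-\bar\chi_j)=\frac1t\int_{I_1\times I_2\times J}|\chi_j-\bar\chi_j|\le t\,e_j(D)\to0\,.
\end{equation*}
Passing to the limit in \eqref{eqdiv}, for $\Phi\in C^1_c(D)$ we have
\begin{equation*}
 \int\chi_\infty\,\partial_x\Phi(x,y,0)\,dx\,dy=\int_Dw\cdot\nabla_*\Phi\,.
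\end{equation*}
Let $\chi^r$ be the mollification of $\chi_\infty$ in $y$ at scale $r$. We take for $\Phi$ the product of a function of $x$,
the mollifier, and a cutoff in $z$ at scale $r$. On compact subsets of $I_1\times I_2$ this gives
\begin{equation*}
 \int|\partial_x\chi^r|^2\lsim\frac1r\int_{D\cap\{|z|<r\}}|w|^2=\frac{o(1)}r\qquad\text{as }r\to0\,.
\end{equation*}
At the same time $\int|\chi_\infty-\chi^r|^2\le Cr$. Since $\chi_\infty$ takes only the values $0$ and $1$,
\begin{equation*}
 \int|\chi_\infty(x+d,y)-\chi_\infty(x,y)|=\int|\chi_\infty(x+d,y)-\chi_\infty(x,y)|^2\le Cr+\frac{d^2}r\,o(1)\,.
\end{equation*}
We choose $r=\tau d$, divide by $d$, and let first $d\to0$ and then $\tau\to0$. This shows that $\partial_x\chi_\infty=0$,
hence $\chi_\infty=\uno_S(y)$. Lower semicontinuity and Jensen's inequality give \eqref{eqlsc}.
\end{proof}

\subsubsection{Exterior term}
The following is the central step. It shows that no flux leaks through the limiting superconducting domains.
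\begin{lemma}\label{lemexterior}
In the setting of Lemma \ref{lemtransport}, $(S,\bar w)$ is a screening pair on $I_2\times(-H,H)$.
\end{lemma}
\begin{proof}
Let $\psi$ be as in Definition \ref{defscreen}, let $\beta\in C^1_c(I_1)$, and set $\Psi:=\beta(x)\psi(y,z)$. In this proof
constants may depend on $\Psi$, $h$ and $\sup_je_j(D)$. There are compact sets $Z\subset Z'\subset I_1\times S$ and
$r_0\in(0,H)$ such that $\operatorname{supp}\Psi\cap\{|z|\le r_0\}$ projects into $Z$, and such that all squares of side at most
$r_0$ which meet $Z$ lie in $Z'$. We know that $\int_{Z'}(1-\bar\chi_j)\to0$. We fix $\e\in(0,1)$, take $m_0$ from Lemma
\ref{leminterior}, and fix $N>2$.

\emph{Step 1. Covering the normal phase.} We tile the plane with squares of side $2^kt\in(r_0/2,r_0]$, where $k$ is an integer,
and keep those which meet $Z$. For large $j$ the mean of $1-\bar\chi_j$ on each of them is at most $m_0/4$. We subdivide them
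dyadically down to side $t$, and select the maximal squares on which this mean exceeds $m_0/4$. The selected squares $Q$ are
disjoint, and their means are at most $m_0$. If $r_Q$ denotes their sides, then by Lemma \ref{leminterior}
\begin{equation}\label{eqcover}
 \sum_Qr_Q\le\frac{4\e}{m_0}e_j(D)\le\frac C{m_0}\,,\qquad
 \sum_Qr_Q^2\le\frac4{m_0}\int_{Z'}(1-\bar\chi_j)\to0\,.
\end{equation}
Let $\cN$ be the set of points of $Z\times J$ where $\chi_j=0$ and which do not lie above a selected square. It lies above
disjoint squares of side $t$ with means at most $m_0/4$. Applying Lemma \ref{leminterior} to these squares we obtain
\begin{equation}\label{eqleftover}
 |\cN|\le\e t^2e_j(D)\le C\e t^2\,.
\end{equation}

\emph{Step 2. The cover has small capacity.} For a selected square with center $(x_Q,y_Q)$ we define
\begin{equation*}
 c_Q:=\alpha\Big(\frac{|x-x_Q|}{r_Q}\Big)\,\Lambda\Big(\frac{|(y-y_Q,z)|}{r_Q}\Big)\,,
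\end{equation*}
where $\alpha(r):=\min\{1,(2-2r)_+\}$ and $\Lambda(r):=\min\{1,(1-\log r/\log N)_+\}$. Then $c_Q=1$ on $Q\times J$, and
\begin{equation*}
 \int|\nabla_\nu c_Q|^2\lsim r_Q\Big(\frac1{\log N}+\nu^2N^2\Big)\,.
\end{equation*}
Let $c:=\max_Qc_Q$. Then $|\partial_xc|\le2/t$. By \eqref{eqcover} the projection of the support of $c$ on the $(x,y)$-plane has
area tending to zero, and
\begin{equation}\label{eqcap}
 \limsup_{j\to\infty}\int|\nabla_\nu c|^2\le\frac C{m_0\log N}\,.
\end{equation}

\emph{Step 3. Testing the divergence condition.} Let $\Phi_0:=(1-c)\Psi$. Let $\Gamma(z)$ be continuous, equal to $0$ below $J$,
equal to $1$ above $J$, and affine on $J$. We use \eqref{eqdiv} with $\Phi=\Gamma\Phi_0$. Since $\partial_x\Phi$ integrates to zero
over the plate, this gives
\begin{multline}\label{eqtest}
 \int\Gamma(1-c)\,v_j\cdot\nabla_\nu\Psi-\frac{h_j}t\int\chi_j\Phi_0
 =\int\Gamma\Psi\,v_j\cdot\nabla_\nu c-\frac1t\int\chi_j(v_{j,3}+h_j)\Phi_0\\
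 -\frac1t\int_{\R^2\times J}(1-\chi_j)\left[v_{j,3}\Phi_0+\Gamma\partial_x\Phi_0\right].
\end{multline}
The left-hand side converges to $\int_{\{z>0\}}w\cdot\nabla_*\Psi-h\int\Psi(x,y,0)\,dx\,dy$. The first term on the right is
controlled by \eqref{eqcap}. The second one tends to zero by \eqref{eqweak} and \eqref{eqcap}. Since $\Phi_0$ vanishes above the
selected squares, the last integrand vanishes almost everywhere outside $\cN$. By \eqref{eqleftover} the last term is at most
\begin{equation*}
 C\frac{|\cN|^{1/2}}t+C\frac{|\cN|}{t^2}\le C\e^{1/2}\,.
\end{equation*}
We let $j\to\infty$, then $N\to\infty$, and then $\e\to0$. Letting finally $\beta\to1$ we obtain the first identity in
\eqref{eqscreen}. The second one follows in the same way, with $1-\Gamma$ in place of $\Gamma$.
\end{proof}

\subsubsection{Proof of the lower bound}
\begin{theorem}\label{theolower}
Every sequence of admissible pairs obeys
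\begin{equation*}
 \liminf_{j\to\infty}\frac{G[u,A]}{s^2TL^2}\ge g(h)\,.
\end{equation*}
If $h<h_c$ and $G[u,A]/(s^2TL^2)\to g(h)$, then \eqref{eqpattern} holds.
\end{theorem}
\begin{proof}
Passing to a subsequence we can assume that $G/(s^2TL^2)$ has a finite limit. Then $\hat E$ and $\langle e_j\rangle$ are bounded by
\eqref{eqresc}. Let $P_j$ be the law of $(\bar\chi_j,w_j,e_j)$ after a horizontal translation chosen uniformly in the period cell. We
regard $P_j$ as a measure on the product of three Polish spaces: $L^\infty(\R^2;[0,1])$ with the weak-$*$ topology,
$H^{-1}_\loc(\R^3;\R^2)$, and the nonnegative Radon measures on $\R^3$ with the vague topology. The bound on $\langle e_j\rangle$ implies
tightness. Hence a subsequence converges to a translation-invariant probability measure $P$.

Every point $(\bar\chi,w,e)$ in the support of $P$ is a limit of points in the supports of the $P_j$, that is, of rescaled configurations.
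Vague convergence of $e_j$ implies that $e_j(D)$ is bounded for every bounded box $D$. By Lemmas \ref{lemtransport} and
\ref{lemexterior}, $\bar\chi=\uno_S(y)$, and $(S,\bar w)$ with $\bar w:=\int_0^1w\,dx$ is a screening pair on $\R^2$.

The functional $|D_y\bar\chi|((0,1)^2)+\int_{(0,1)^2\times\R}|w|^2$ is lower semicontinuous, and its expectation under $P_j$ is at most
$\langle e_{0,j}\rangle$. The functional $\int_{(0,1)^2}\bar\chi$ is bounded and continuous. By \eqref{eqresc},
\begin{equation}\label{eqlimit}
 \lim_{j\to\infty}\frac{G[u,A]}{s^2TL^2}\ge
 \EE_P\left[\#(\partial S\cap(0,1))-|S\cap(0,1)|+\int_{(0,1)\times\R}|\bar w|^2\right].
\end{equation}
We decompose the law of $(S,\bar w)$ into ergodic components under translations in $y$, and apply Proposition \ref{propstat} to each of
them. If $S=\emptyset$, the component contributes at least $0\ge g(h)$. Otherwise it contributes at least
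\begin{equation*}
 2n-\theta+\frac{2h^2}{\pi n}\ell(\theta)\ge g(h)\,.
\end{equation*}
This proves the first assertion.

Assume now that $h<h_c$ and that the limit is $g(h)$. Then almost every component contributes exactly $g(h)<0$. By Lemma \ref{lemg} it has
$(1/n,\theta)=(p_h,\theta_h)$, and equality holds in \eqref{eqstat}. Hence $S$ is $P$-almost surely a translate of $S_h$. For $R>0$ we
consider
\begin{equation*}
 d_R(\bar\chi):=\min_{y_0}\int_{(0,R)^2}|\bar\chi(x,y)-\uno_{S_h}(y-y_0)|\,dx\,dy\,.
\end{equation*}
For each $y_0$ the integral is affine in $\bar\chi\in[0,1]$, and it is equicontinuous in $y_0$. Therefore $d_R$ is bounded and
weakly-$*$ continuous, and $\EE_{P_j}d_R\to0$. Since every subsequence has a further subsequence with this property, it holds for the whole
sequence. Moreover $|\bar\chi-\uno_{S_h}|$ is the mean of $|\chi-\uno_{S_h}|$ over $J$, and by \eqref{eqclose}
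\begin{equation*}
 \frac1{|\Omega|}\int_\Omega|\rho-\chi|^2dX\le\frac{s^2}{\eta^2}\hat E\to0\,.
\end{equation*}
Since $R$ is arbitrary and $\mu$ is comparable to $\sqrt T$, this gives \eqref{eqpattern}.
\end{proof}

\begin{theorem}\label{theonormal}
Let $h>h_c$. For large $j$, every admissible pair has $G[u,A]>0$ unless $u=0$ and $B=b$.
\end{theorem}
\begin{proof}
We take $c_1,R_0$ from Lemma \ref{lemisolated}, and fix $c\in(0,1)$ with $(1-c)(1+c_1)>1$. For $R>2R_0$ let $I':=(R_0,R-R_0)$ and
$D:=(0,R)^2\times(-R,R)$. We claim that for large $j$ all rescaled configurations obey
\begin{equation}\label{eqwindow}
 \int_{(0,R)\times I'}\bar\chi\le(1-c)\,e_0(D)+\frac1Re(D)\,.
\end{equation}
Assume that this fails along a subsequence. Then $e_j(D)\le R^3$, and Lemmas \ref{lemtransport} and \ref{lemexterior} yield a screening pair
$(S,\bar w)$. If $S=\emptyset$, the mean of $\bar\chi_j$ over $(0,R)^2$ tends to zero. Lemma \ref{leminterior} with $r=R$ and $\e=R^{-2}$ then
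gives \eqref{eqwindow}, a contradiction. If $S\ne\emptyset$, then by \eqref{eqlsc}
\begin{equation*}
 |S\cap I'|\ge(1-c)\left(\#(\partial S\cap(0,R))+\int|\bar w|^2\right).
\end{equation*}
By Lemma \ref{lemisolated} this forces $S\cap I'=\emptyset$. But then $S$ has an endpoint in $(0,R)$ and the right-hand side is positive. This
proves the claim.

We average \eqref{eqwindow} over horizontal translations and use \eqref{eqresc}. This gives
\begin{equation*}
 \Big(1-\frac{2R_0}R\Big)\langle\bar\chi\rangle\le\Big(1-c+\frac CR+o(1)\Big)\hat E\,,
\end{equation*}
with $C$ universal. We fix $R$ so large that $\langle\bar\chi\rangle\le(1-c/2)\hat E$ for large $j$. By \eqref{eqresc} we then have
$G[u,A]\ge cE/4$ for large $j$. If $E=0$, then $\chi=0$, $V=0$ and $W=0$. By \eqref{eqclose} this means that $u=0$ and $B=b$.
\end{proof}

\section{Upper bound}\label{secupper}
\subsection{Construction with sharp interfaces}
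For periodic sets the test function \eqref{eqphi} is explicit, and its gradient is the classical field of a grating. We regularize it so that
it can be continued through the plate.
\begin{lemma}\label{lemgrating}
Let $0<2\tau<\theta<1$. There is a bounded harmonic function $\phi_\tau$ in $\Hp$, smooth up to the boundary and $1$-periodic in $y$, such that
\begin{equation*}
 \partial_z\phi_\tau(\cdot,0)=-1\quad\text{on }S_{1,\theta-2\tau}\,,\qquad
 \int_{(0,1)\times(0,\infty)}|\nabla\phi_\tau|^2\le\frac{\ell(\theta)}\pi\,.
\end{equation*}
\end{lemma}
\begin{proof}
For $S=S_{1,\theta}$ we can take
\begin{equation*}
 \cF(\xi)=\frac{\sin\pi(\xi-\theta/2)}{\sin\pi(\xi+\theta/2)}\,,\qquad\text{for which}\qquad
 \frac{\cF-a}{\cF-\bar a}=ae^{2\pi i\xi}\,.
\end{equation*}
Hence $\vartheta'=2\pi$. By \eqref{eqphiprop} the function $\phi/2\pi$ has derivative $-1$ in $z$ on $S$, and its Dirichlet integral per period is
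$\ell(\theta)/\pi$. We let $\phi_\tau$ be its mollification in $y$ at scale $\tau$, which does not increase this integral.
\end{proof}

\subsection{Construction for the Ginzburg-Landau functional}
\begin{theorem}\label{theoupper}
One has $\limsup_{j\to\infty}\inf G/(s^2TL^2)\le g(h)$.
\end{theorem}
\begin{proof}
The normal state has $G=0$, so we can assume $h<h_c$. We return to the coordinates $X$. Let $\theta:=\theta_h$. Since $L/\delta\to\infty$, we can
choose $P$ such that $L/P$ is an integer and $P/\delta\to p_h$. We take $\phi_\tau$ from Lemma \ref{lemgrating} and set
$f:=\partial_z\phi_\tau(\cdot,0)$, which has mean zero. In the plate we define
\begin{equation*}
 \chi:=\uno_{S_{1,\theta-2\tau}}(X_2/P)\,,\qquad B:=\big(b_1(1-\chi),\,0,\,b_3(1+f(X_2/P))\big)\,.
\end{equation*}
Above the plate we set
\begin{equation*}
 B:=b+b_3\,(0,\partial_y\phi_\tau,\partial_z\phi_\tau)\Big(\frac{X_2}P,\frac{X_3-T/2}P\Big)\,.
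\end{equation*}
Below the plate we extend $B_1$ and $B_3$ evenly and $B_2$ oddly in $X_3$. Then $\operatorname{div}B=0$ and $\chi B=0$. Further,
\begin{equation}\label{eqfield}
 \frac1{L^2}\int_{Q_L\times\R}|B-b|^2dX\le b_1^2T(\theta-2\tau)+b_3^2T\int_0^1f^2dy+\frac2\pi b_3^2P\ell(\theta)\,.
\end{equation}

We choose a potential $A\in H^1_\loc$ which depends only on $(X_2,X_3)$, with $(\partial_3A_1,-\partial_2A_1)=(B_2,B_3)$ and
$\partial_2A_3-\partial_3A_2=B_1$. On each component of $\{\chi=1\}$ the function $A_1$ is constant and $(A_2,A_3)=\lambda\nabla\varphi$ for some
$\varphi(X_2,X_3)$. We pick $k\in(2\pi/L)\Z$ with $|k-A_1/\lambda|\le\pi/L$. On $L/P$ consecutive components we set
\begin{equation*}
 u:=\tanh\big(\dist(X_2,\R\setminus PS_{1,\theta-2\tau})\big)\,e^{i(\varphi+kX_1)}\,,
\end{equation*}
and we set $u:=0$ where $\chi=0$. We have $A(X+Le_2)=A(X)+\lambda\nabla\Phi$, where $\Phi$ is the sum of $-b_3LX_1/\lambda$ and a function of
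$(X_2,X_3)$. We extend $u$ by $u(X+Le_2):=e^{i\Phi(X)}u(X)$. Since $b_3L^2\in2\pi\lambda\Z$, the extension is $L$-periodic in $X_1$, and $(u,A)$ is
admissible.

The profile $\tanh$ costs at most $\sigma$ per unit area of wall, hence
\begin{equation*}
 \frac1{L^2}\int_\Omega\left[|\nabla_Au|^2+(1-\rho)^2-1\right]dX\le\frac{2\sigma T}P-T(\theta-2\tau)+\frac{\pi^2T}{L^2}\,.
\end{equation*}
We add \eqref{eqfield} and divide by $s^2T$. Since $b_3^2=h_j^2s^2t$ and $\sigma=s^2\delta$,
\begin{equation*}
 \frac{G[u,A]}{s^2TL^2}\le\frac{2\delta}P-\theta+2\tau+\frac2\pi h_j^2\frac P\delta\,\ell(\theta)
 +h_j^2t\int_0^1f^2dy+\frac{\pi^2}{s^2L^2}\,.
\end{equation*}
The right-hand side converges to $g(h)+2\tau$, and $\tau$ is arbitrary.
\end{proof}

\end{document}
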